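\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\CUT}{\mathrm{CUT}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}
\title{Tsirelson's Bound is the Exact Threshold\\ for Saving One-Way Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-local box cannot carry a message, but it can make a message shorter. Noisy PR boxes that exceed Tsirelson's bound are known to save a polynomial factor in one-way communication. We prove the converse. At or below Tsirelson's bound, every $C$-bit one-way protocol, with any number of boxes wired in any way, can be simulated exactly with common randomness and $C+O(\log C)$ expected bits. More generally, we characterize all no-signaling boxes that give no asymptotic saving. The criterion is a single-letter measure of correlation that extends the strong data processing constant and tensorizes under wirings. Every quantum box in which the receiver has two measurements meets the criterion. Every box with unbiased binary outputs either meets it or saves an unbounded factor, and when the receiver has two inputs the first case occurs exactly for the quantum boxes. For two-way protocols we show that boxes at Tsirelson's bound obey the classical relaxed partition bound. In particular, they need linear communication for set disjointness.
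\end{abstract}

\section{Introduction}
Which non-local correlations help two parties to communicate less? We begin with an example. The box $\PR_\eta$ takes a bit $x$ from Alice and a bit $y$ from Bob. It returns unbiased signs $s$ to Alice and $t$ to Bob, with $\E[st]=\eta(-1)^{xy}$. It can be built from common randomness if and only if $\eta\le 1/2$, and from entanglement if and only if $\eta\le1/\sqrt2$. The latter number is Tsirelson's bound~\cite{Tsirelson}.

Suppose that Alice has $N=2^k$ bits, that Bob wants one of them, and that only Alice may speak. With common randomness she must send $\Omega(N)$ bits~\cite{KNR}. Paw{\l}owski et al.~\cite{IC} arrange copies of $\PR_\eta$ in a binary tree, so that one bit of communication lets Bob guess correctly with probability $(1+\eta^k)/2$. By repetition, $O(N^{\log_2(1/\eta^2)})$ bits suffice for bounded error. This is a polynomial saving precisely when $\eta>1/\sqrt2$.

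The failure of this protocol for $\eta\le1/\sqrt2$ says nothing about other tasks. Nor does it help that these boxes are quantum, since entanglement can shorten a one-way message exponentially~\cite{GKKRW}. We need a statement about all tasks, any number of boxes, and all adaptive ways of using them. Tensorization is a natural tool for such a statement.

\subsection{Communication with non-local boxes}
In a one-way protocol Alice and Bob receive inputs, Alice sends a message, and Bob produces an output. A protocol is \emph{classical} if it uses randomness but no boxes. One protocol \emph{simulates} another if Bob's output has the same distribution in both, for every pair of inputs. For a box $p$, let $R_p(C)$ be the infimum of the numbers $R$ such that every $C$-bit one-way protocol using copies of $p$ has a classical one-way simulation whose prefix-free message has expected length at most $R$ on every input. We define the \emph{advantage} of $p$ by
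$$\Adv(p)=\limsup_{C\to\infty}\frac{R_p(C)}{C}\in[1,\infty].$$

Much of the earlier work concerns the extreme case in which all of communication complexity collapses. This happens for $\eta=1$~\cite{vanDam}, and indeed for $\eta>\sqrt{2/3}$~\cite{BBLMTU}; see~\cite{SWH,BBP} for later developments. At the other end, Bell violations can raise the success probability of certain protocols with very short messages~\cite{BZPZ}, and a large quantum advantage in communication implies a Bell violation~\cite{Buhrman}. Whether a Bell violation always implies an advantage is examined in~\cite{TZB}. The principle of information causality~\cite{IC} and its extensions~\cite{MJG} bound one-way communication from below. These bounds hold for arbitrary entanglement, so they cannot give a classical simulation of all protocols.

Beigi and Gohari~\cite{BGIC} noticed that information causality is one of the inequalities that describe the Gray-Wyner region. They asked whether the remaining inequalities of that region also survive in the presence of non-local correlations.

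\subsection{Tensorization}
A measure of correlation \emph{tensorizes} if its value on a product of resources is the largest of its values on the factors. A basic example is the strong data processing constant~\cite{AGKN} of a pair $(S,T)$,
\begin{align}\label{eq:sstar}
s^*(S,T)=\sup_{\nu}\frac{D(\nu_T\|p_T)}{D(\nu\|p_S)}=\sup_{U-S-T}\frac{I(U;T)}{I(U;S)},
\end{align}
where $\nu_T$ is the output of the channel $p(t|s)$ on the input distribution $\nu$. Beigi and Gohari~\cite{BGdual} showed that such measures arise as duals of additive rate regions. They also proved that maximal correlation and the hypercontractivity ribbon are monotone under wirings of boxes~\cite{BGmono}. These two measures look at one pair of inputs $(x,y)$ at a time. For this reason they do not single out Tsirelson's bound, and common randomness drives them to their extreme values. Our measure looks at all of Bob's inputs together.

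\subsection{Our contributions}
We attach to every box $p$ a number $\gamma(p)$, defined from a single copy of $p$, and prove that
\begin{align}\label{eq:main}
\Adv(p)=1\quad\Longleftrightarrow\quad\gamma(p)\le1\quad\Longleftrightarrow\quad R_p(C)\le C+2\log(C+1)+O(1).
\end{align}
Thus a tensorizing measure gives a condition that is both necessary and sufficient. We then evaluate this condition.
\begin{itemize}
\item Every quantum box in which Bob has two inputs satisfies $\gamma(p)\le1$. The dimension, the output alphabets and the number of Alice's inputs are arbitrary. In particular, no quantum violation of the CHSH inequality saves one-way communication asymptotically.
\item If $p$ has unbiased binary outputs, then $\Adv(p)$ is $1$ or $\infty$, according to an explicit matrix inequality. If moreover Bob has two inputs, then $\Adv(p)=1$ if and only if $p$ is quantum. In particular,
$$\Adv(\PR_\eta)=\begin{cases}1,&\eta\le1/\sqrt2,\\ \infty,&\eta>1/\sqrt2.\end{cases}$$
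\item Every box that violates macroscopic locality~\cite{NW} has $\Adv(p)=\infty$.
\end{itemize}
We also answer the question of~\cite{BGIC} affirmatively for all boxes with $\gamma\le1$, and for arbitrary finite-dimensional entanglement in the case of two receivers. Finally, we transfer the classical rectangle-based lower bounds to two-way protocols that use $\PR_\eta$ with $\eta\le1/\sqrt2$.

Two ideas in the definition of $\gamma$ come from earlier work. Montina, Pfaffhauser and Wolf~\cite{MPW} describe the classical simulation of a fixed channel by a joint distribution of Bob's answers to all of his inputs; see also~\cite{MW,BGIC}. The minimum of relative entropy over couplings, together with its dual, appears in the forward-reverse Brascamp-Lieb inequalities of Liu, Courtade, Cuff and Verd\'u~\cite{LCCV}. Our main step is to construct such a joint distribution for an adaptive network of boxes, at a cost that does not depend on the number of boxes.

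\subsection{Structure of the paper}
Section~\ref{sec:main} defines $\gamma$ and proves~\eqref{eq:main}. Section~\ref{sec:quantum} treats quantum boxes. Section~\ref{sec:local} introduces a local version of $\gamma$ that detects an unbounded advantage, and Section~\ref{sec:corr} applies it to boxes with unbiased binary outputs. Section~\ref{sec:twoway} is about two-way protocols. Two proofs are deferred to the appendices.

\subsection{Notation}
All alphabets and dimensions are finite. Logarithms are to base $2$ when we count bits. Elsewhere the base does not affect the statements, and we compute with natural logarithms.

A \emph{box} is a conditional distribution $p(s,t|x,y)$ whose marginals $p(s|x)$ and $p(t|y)$ do not depend on the other party's input. Alice holds $(x,s)$ and Bob holds $(y,t)$. We write $p_x$ for the distribution of $S$ given $x$, and $m=|\mathcal Y|$ for the number of Bob's inputs. The inputs of a protocol are denoted by $a$ and $b$.

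In a \emph{wiring} of boxes $p_1,\dots,p_n$, a party chooses the next box and its input as a function of everything seen so far. The two parties may use different, adaptive orders~\cite{BGmono}. We may assume that both parties use every box, since unused boxes can be given default inputs at the end. Once a party's input, randomness and incoming messages are fixed, the outputs of the boxes determine their inputs. Thus $x^n=x^n(s^n)$ and $y^n=y^n(t^n)$, and a run with outputs $(s^n,t^n)$ has probability $\prod_jp_j(s_j,t_j|x_j,y_j)$.

\section{From tensorization to classical simulation}\label{sec:main}
Suppose that Alice feeds $x$ to a box, and that her message changes the distribution of $S$ from $p_x$ to some $\nu\ll p_x$. We call $(x,\nu)$ a \emph{tilt}. Bob's output on input $y$ then has distribution
$$\sigma_y(t)=\sum_s\nu(s)\,p(t|s,x,y).$$
A \emph{table} is a function $\tau:\mathcal Y\to\mathcal T$, that is, an answer to each of Bob's inputs. A distribution $\mu$ on tables \emph{realizes} the tilt if $\tau(y)\sim\sigma_y$ for every $y$. Given a reference distribution $\pi$ on tables, let
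$$c_\pi(x,\nu)=\min\big\{D(\mu\|\pi):\ \mu\text{ realizes }(x,\nu)\big\}.$$
This is a convex and lower semicontinuous function of $\pi$, because relative entropy is jointly so.

\begin{definition}\label{def:gamma}
Let $\gamma(p)$ be the least $\gamma\ge0$ for which there is a distribution $\pi$ with
$$c_\pi(x,\nu)\le\gamma\,D(\nu\|p_x)\qquad\text{for all tilts }(x,\nu).$$
\end{definition}

Taking $\pi$ and $\mu$ with independent entries gives $\gamma(p)\le m$, and the least value is attained by compactness. The tilt $\nu=p_x$ shows that $\tau(y)\sim p(t|y)$ under $\pi$. It is essential that $\pi$ does not depend on $x$. For a box without inputs, $\gamma(p)$ is the constant $s^*(S,T)$ of~\eqref{eq:sstar}.

We will also use the dual form of $c_\pi$. A \emph{test} is a function on tables of the form $h(\tau)=\sum_yh_y(\tau(y))$. Lagrange duality for the marginal constraints gives
\begin{align}\label{eq:dual}
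c_\pi(x,\nu)=\sup_h\Big\{\sum_y\E_{\sigma_y}[h_y]-\ln\E_\pi[e^h]\Big\}.
\end{align}

\subsection{Tensorization and data processing}
The next lemma builds tables for all the boxes in a wiring. They are sampled in the reverse of the order in which Alice uses the boxes.

\begin{lemma}\label{lem:key}
Let $p_1,\dots,p_n$ satisfy the inequality of Definition~\ref{def:gamma} with a constant $\gamma\le1$ and references $\pi_1,\dots,\pi_n$, and put $\pi=\pi_1\times\dots\times\pi_n$. Fix a deterministic wiring for Alice, and let $P(s^n)=\prod_jp_j(s_j|x_j)$ be the distribution of her outputs. For every $\nu\ll P$ there is a distribution $\mu$ of $(\tau_1,\dots,\tau_n)$ such that
\begin{align}\label{eq:marg}
\mu\big(\tau_j(y_j)=t_j\text{ for all }j\big)=\sum_{s^n}\nu(s^n)\prod_jp_j(t_j|s_j,x_j,y_j)\qquad\text{for all }y^n,t^n,
\end{align}
and $D(\mu\|\pi)\le\gamma\,D(\nu\|P)$.
\end{lemma}

\begin{proof}
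We use induction on $n$, the case $n=0$ being trivial. Relabel the boxes so that Alice starts with box $1$, say with input $x_1$, and let $P_1$ be the distribution of $S_1$ under $P$. For each value of $s_1$, the rest of her strategy is a wiring of the other boxes. Applied to $\nu(\cdot|s_1)$, the induction hypothesis gives a distribution $\mu'(\tau'|s_1)$ of $\tau'=(\tau_2,\dots,\tau_n)$. Let
$$Q(s_1,\tau')=\nu(s_1)\,\mu'(\tau'|s_1).$$
To define $\mu$, first draw $\tau'$ from its marginal $Q(\tau')$. Then draw $\tau_1$ from an optimal realization of the tilt $(x_1,Q(\cdot|\tau'))$ of box $1$.

Let $\mathcal E$ be the event that $\tau_j(y_j)=t_j$ for all $j\ge2$. The left side of~\eqref{eq:marg} equals
$$\sum_{\tau'\in\mathcal E}\sum_{s_1}Q(s_1,\tau')\,p_1(t_1|s_1,x_1,y_1)=\sum_{s_1}\nu(s_1)\,p_1(t_1|s_1,x_1,y_1)\,\mu'(\mathcal E|s_1),$$
which equals the right side by the induction hypothesis.

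For the cost, use the chain rule to write $D(\nu\|P)=d_1+d_2$, where $d_1$ is the divergence of $S_1$ and $d_2$ is the conditional divergence of the other outputs. With $\pi'=\pi_2\times\dots\times\pi_n$, the induction hypothesis gives
$$e:=D(Q_{S_1\tau'}\|P_1\times\pi')\le d_1+\gamma d_2,\qquad e':=D(Q_{\tau'}\|\pi')\le\gamma d_2,$$
where the second bound uses convexity. The average of $D(Q(\cdot|\tau')\|P_1)$ is $e-e'$. Since $\gamma\le1$,
$$D(\mu\|\pi)\le e'+\gamma(e-e')=(1-\gamma)e'+\gamma e\le(1-\gamma)\gamma d_2+\gamma(d_1+\gamma d_2)=\gamma(d_1+d_2).\qedhere$$
\end{proof}

Equation~\eqref{eq:marg} also covers an adaptive Bob. Suppose that he runs a deterministic wiring, but reads each answer from the corresponding table. He obtains $t^n$ exactly when $\tau_j(y_j)=t_j$ for all $j$, where $y^n=y^n(t^n)$. Hence the tables give him the same statistics as the boxes do when Alice's outputs are reweighted to $\nu$.

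\begin{theorem}\label{thm:wiring}
Let $\gamma(p_j)\le\gamma\le1$ for all $j$. Every box $q$ obtained by wiring $p_1,\dots,p_n$ with private randomness satisfies $\gamma(q)\le\gamma$. In particular,
$$\gamma(p_1\times p_2)=\max\{\gamma(p_1),\gamma(p_2)\}.$$
Moreover, the set of boxes with $\gamma\le1$ is closed under wirings with common randomness.
\end{theorem}

\begin{proof}
Private randomness is a box with $\gamma=0$, and common randomness is a box with $\gamma\le1$. So it suffices to consider deterministic wirings. Fix Alice's input to $q$. Her output $S'$ is a function of $S^n$. A distribution $\nu'$ of $S'$ lifts to $\nu(s^n)=\nu'(s')P(s^n|s')$, which has the same divergence. Apply Lemma~\ref{lem:key} to $\nu$. Running Bob's wiring on each of his inputs maps $(\tau_1,\dots,\tau_n)$ to a table for $q$. The image of $\mu$ realizes the given tilt of $q$, and the image of $\pi$ does not depend on the tilt. Data processing for relative entropy gives $\gamma(q)\le\gamma$. The formula for products follows, since discarding a box is a wiring.
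\end{proof}

\subsection{Classical simulation}
We use the rejection sampling lemma of Harsha, Jain, McAllester and Radhakrishnan~\cite{HJMR}. Suppose that the parties share an i.i.d.\ sequence from $Q_0$, and that Alice knows $Q$. Then she can point to a term of the sequence whose distribution is exactly $Q$, using a prefix-free message of expected length at most $D+2\log(D+1)+O(1)$, where $D=D(Q\|Q_0)$.

\begin{theorem}\label{thm:sim}
Consider a $C$-bit one-way protocol that uses any finite number of boxes with $\gamma\le1$. It has an exact classical one-way simulation whose expected message length is at most $C+2\log(C+1)+O(1)$ on every input. The $O(1)$ term is an absolute constant.
\end{theorem}

\begin{proof}
Make all the randomness of the protocol common, and fix its value. On input $a$, Alice's message $W$ is a function of her outputs $S^n\sim P_a$. For $P_a(w)>0$, apply Lemma~\ref{lem:key} to $\nu=P_a(\cdot|w)$. We get a distribution $\mu_{a,w}$ with
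\begin{align}\label{eq:cost}
D(\mu_{a,w}\|\pi)\le D(\nu\|P_a)=\log\frac1{P_a(w)}.
\end{align}
Let $Q_a(w,\tau^n)=P_a(w)\mu_{a,w}(\tau^n)$. Given a sample from $Q_a$, Bob runs his part of the protocol with message $w$ and reads the answers from the tables. By~\eqref{eq:marg}, his output has the correct distribution for every input $b$. For any distribution $q$ on messages, \eqref{eq:cost} gives
\begin{align}\label{eq:total}
D(Q_a\|q\times\pi)\le\sum_wP_a(w)\Big[\log\frac{P_a(w)}{q(w)}+\log\frac1{P_a(w)}\Big]=\sum_wP_a(w)\log\frac1{q(w)}.
\end{align}
For uniform $q$ this is at most $C$. Since $q\times\pi$ does not depend on $a$, Alice can convey a sample from $Q_a$ by rejection sampling.
\end{proof}

Some overhead is necessary. For $N=2$ in the opening example, one bit and one copy of $\PR_{1/\sqrt2}$ succeed with probability about $0.85$, whereas one classical bit gives $3/4$.

We next turn to the question of~\cite{BGIC}. Alice holds arbitrarily correlated random variables $A=(A_1,\dots,A_N)$ and sends $W$. On input $i$, Bob outputs $B_i$. The Gray-Wyner region~\cite{GW} of $A$ consists of the tuples with $R_0\ge I(A;U)$ and $R_i\ge H(A_i|U)$, $1\le i\le N$, for some $U$.

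\begin{corollary}\label{cor:gw}
If the protocol uses only boxes with $\gamma\le1$, then $\big(H(W),H(A_1|B_1),\dots,H(A_N|B_N)\big)$ lies in the Gray-Wyner region of $A$.
\end{corollary}

\begin{proof}
Let $\Omega$ be the randomness of the protocol, and take $U=(\Omega,W,\tau^n)$ in the simulation above. Average~\eqref{eq:total}, with $q$ the distribution of $W$ given $\Omega$. This gives $I(A;U)\le H(W|\Omega)\le H(W)$. Each simulated $B_i$ is a function of $U$ and has the correct joint distribution with $A$. So $H(A_i|U)\le H(A_i|B_i)$.
\end{proof}

\subsection{The converse}
In the spirit of~\cite{BGdual}, $\gamma$ is dual to a pair of additive rates. Let $\Xi=(x,\nu)$ be a random tilt that takes finitely many values, and put
$$d(\Xi)=\E\big[D(\nu\|p_x)\big],\qquad J(\Xi)=\min I(\Xi;\tau)=\min_\pi\E\big[c_\pi(\Xi)\big].$$
The first minimum is over channels from tilts to tables that realize each tilt. As we will see, $d$ is a rate at which boxes can convey i.i.d.\ tilts, while a classical protocol needs rate $J$, as in~\cite{MPW}.

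We use the following separation theorem~\cite[Theorem 21.3]{Rock}. Suppose that a family of proper, lower semicontinuous convex functions has no point in a compact convex set at which all of them are at most $0$. Then some finite convex combination of them is bounded below on that set by a positive constant.

\begin{theorem}\label{thm:converse}
Let $0\le c<\gamma(p)$. There is $\epsilon>0$, and there are $C$-bit one-way protocols using copies of $p$ with $C$ arbitrarily large, such that every classical one-way simulation within total variation distance $\epsilon$ has expected length at least $cC$ on some input. Consequently, $\Adv(p)\ge\gamma(p^n)$ for every $n$, where $p^n$ is the product of $n$ copies of $p$.
\end{theorem}

\begin{proof}
Apply the separation theorem to the functions $\pi\mapsto c_\pi(x,\nu)-c\,D(\nu\|p_x)$. We get a random tilt $\Xi$ with $J>cd$. Choose $\delta>0$ with $J-\delta>c(d+3\delta)$.

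Alice's input is a sequence of $\ell$ tilts $(x_i,\nu_i)$ from the support of $\Xi$, and Bob's input is a single $y$. The parties share $2^C$ blocks of $\ell$ boxes, where $C=\lceil\ell(d+2\delta)\rceil$. Alice feeds $x_1,\dots,x_\ell$ to every block. For a block with outputs $s^\ell$ she computes
$$2^{-\ell(d+\delta)}\prod_i\frac{\nu_i(s_i)}{p_{x_i}(s_i)}.$$
If this number is at most $1$, she accepts the block with that probability, and otherwise she rejects it. She sends the index of the first accepted block, or a default index if there is none. Bob feeds $y$ to all the boxes in that block and outputs their answers $T^\ell$.

Let Alice's input $\Xi^\ell$ be i.i.d. By the law of large numbers, with probability $1-o(1)$ over $\Xi^\ell$, each block is accepted with probability $(1-o(1))2^{-\ell(d+\delta)}$, and an accepted block has distribution $o(1)$-close to $\prod_i\nu_i$. Some block is then accepted with probability $1-o(1)$. So for every $y$, the pair $(\Xi^\ell,T^\ell)$ is $o(1)$-close to $\ell$ independent copies of $(\Xi,T)$, where $T\sim\sigma_y$ given $\Xi$.

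Now take a classical simulation with error $\epsilon$ and expected length at most $R$, and make its randomness common. Let $\tau_i(y)$ be Bob's $i$-th output on input $y$. These tables are functions of the message and the randomness. If $I$ is a uniform index, independence of the tilts gives
$$\ell\, I(\Xi_I;\tau_I)\le\sum_iI(\Xi_i;\tau_i)\le I(\Xi^\ell;\tau^\ell)\le R.$$
For every $y$, the distribution of $(\Xi_I,\tau_I(y))$ is within $\epsilon+o(1)$ of the one required in the definition of $J$. By compactness and continuity of mutual information, $I(\Xi_I;\tau_I)\ge J-\delta$ when $\epsilon$ is small and $\ell$ is large. Thus $R\ge\ell(J-\delta)\ge cC$. The last claim follows by applying the result to $p^n$.
\end{proof}

Theorems~\ref{thm:sim} and~\ref{thm:converse} together prove~\eqref{eq:main}.

\section{Example 1: Quantum boxes with two measurements}\label{sec:quantum}
A box is \emph{quantum} if $p(s,t|x,y)=\tr[\rho_{AB}(M^x_s\otimes N^y_t)]$ for some state $\rho_{AB}$ and POVMs $M^x$ and $N^y$. We use Lieb's triple matrix inequality~\cite{Lieb}: for positive definite $K_0,K_1,\rho$,
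\begin{align}\label{eq:lieb}
\tr\exp(\ln K_0+\ln\rho+\ln K_1)\le\int_0^\infty\tr\big[K_0(\rho^{-1}+r)^{-1}K_1(\rho^{-1}+r)^{-1}\big]\,dr.
\end{align}
Frank and Lieb~\cite{FL} combine such trace inequalities with the Gibbs variational principle to prove uncertainty relations. We use the same combination to produce a coupling.

\begin{lemma}\label{lem:quantum}
Let $\rho$ be a state and let $N^0,N^1$ be POVMs. There is a distribution $\pi(t_0,t_1)$ with the following property. For every state $\sigma$ whose support lies in that of $\rho$, some distribution $\mu(t_0,t_1)$ with marginals $\tr[\sigma N^0_{t_0}]$ and $\tr[\sigma N^1_{t_1}]$ satisfies $D(\mu\|\pi)\le D(\sigma\|\rho)$.
\end{lemma}

\begin{proof}
Compress the POVMs to the support of $\rho$, so that $\rho$ is invertible. Define
$$\pi(t_0,t_1)=\int_0^\infty\tr\big[N^0_{t_0}(\rho^{-1}+r)^{-1}N^1_{t_1}(\rho^{-1}+r)^{-1}\big]\,dr.$$
These numbers are non-negative, and their sum is $\int_0^\infty\tr(\rho^{-1}+r)^{-2}dr=\tr\rho=1$. Given a test $h$, put $K_y=\sum_te^{h_y(t)}N^y_t$. The operator Jensen inequality gives $\sum_th_y(t)N_t^y\preceq\ln K_y$. Therefore
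\begin{align*}
\sum_{y,t}h_y(t)\tr[\sigma N^y_t]&\le\tr[\sigma(\ln K_0+\ln K_1)]\\
&\le D(\sigma\|\rho)+\ln\tr\exp(\ln K_0+\ln\rho+\ln K_1)\\
&\le D(\sigma\|\rho)+\ln\E_\pi[e^h].
\end{align*}
The second line is the Gibbs variational principle, and the third is~\eqref{eq:lieb}. The duality formula~\eqref{eq:dual} completes the proof.
\end{proof}

\begin{theorem}\label{thm:quantum}
Every quantum box in which Bob has two inputs satisfies $\gamma(p)\le1$, and hence $\Adv(p)=1$.
\end{theorem}

\begin{proof}
Let $\rho_{s|x}$ be Bob's state after Alice measures $M^x$ and obtains $s$. His reduced state $\rho=\sum_sp_x(s)\rho_{s|x}$ does not depend on $x$. For a tilt $(x,\nu)$, apply Lemma~\ref{lem:quantum} to $\sigma=\sum_s\nu(s)\rho_{s|x}$. The resulting $\mu$ realizes the tilt, and $D(\sigma\|\rho)\le D(\nu\|p_x)$ by data processing.
\end{proof}

In Theorem~\ref{thm:quantum} each box has two inputs on Bob's side, but his input to the protocol is unrestricted. If instead his input to the protocol takes two values, we can allow arbitrary joint measurements.

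\begin{corollary}\label{cor:ent}
The conclusions of Theorem~\ref{thm:sim} and Corollary~\ref{cor:gw} hold for every entanglement-assisted one-way protocol with a classical message in which Bob's input takes two values.
\end{corollary}

\begin{proof}
Let $\rho$ be Bob's reduced state, and let $\sigma_{a,w}$ be his state given Alice's input and message. Since $P_a(w)\sigma_{a,w}\preceq\rho$, operator monotonicity of the logarithm gives $D(\sigma_{a,w}\|\rho)\le\log(1/P_a(w))$. For each $w$, Bob has two possible measurements. Lemma~\ref{lem:quantum} thus gives~\eqref{eq:cost} with a reference $\pi_w$ that does not depend on $a$. The rest of both proofs is unchanged, with $q(w)\pi_w$ in place of $q\times\pi$.
\end{proof}

\section{Local perturbation and unbounded advantage}\label{sec:local}
Restricting~\eqref{eq:sstar} to distributions close to $p_S$ turns $s^*$ into the square of maximal correlation~\cite{AGKN,BGdual}. We now do the same for $\gamma$.

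Let $\mathcal P$ be the set of distributions on tables with $\tau(y)\sim p(t|y)$ for all $y$. Call a test $h$ \emph{centered} if every $h_y$ has mean zero under $p(t|y)$, and write
$$\hat h_x(s)=\sum_{y,t}p(t|s,x,y)\,h_y(t).$$
For a centered test, $\E_{p_x}[\hat h_x]=0$, and $\E_\pi[h]=0$ for all $\pi\in\mathcal P$.

\begin{definition}\label{def:kappa}
Let $\kappa(p)$ be the least $\kappa\ge0$ for which there is $\pi\in\mathcal P$ with
$$\Var_{p_x}[\hat h_x]\le\kappa\Var_\pi[h]\qquad\text{for all inputs $x$ and all tests $h$.}$$
\end{definition}

\begin{lemma}\label{lem:local}
We have $\kappa(p)\le\gamma(p)$.
\end{lemma}

\begin{proof}
Take $\pi$ from Definition~\ref{def:gamma}, a number $\gamma>\gamma(p)$, and a centered test $h$. Let $V=\Var_{p_x}[\hat h_x]$. Use~\eqref{eq:dual} with the test $\epsilon\gamma h$ and the distribution $\nu=(1+\epsilon\hat h_x)p_x$. The terms of order $\epsilon^2$ give
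$$\gamma V-\tfrac12\gamma^2\Var_\pi[h]\le\tfrac12\gamma V.$$
Hence $V\le\gamma\Var_\pi[h]$. Centering a test changes neither variance.
\end{proof}

A violation of this local condition is amplified by taking more copies of the box.

\begin{theorem}\label{thm:blowup}
If $\kappa(p)>1$, then $\gamma(p^n)\to\infty$ as $n\to\infty$. Consequently $\Adv(p)=\infty$.
\end{theorem}

The idea is to test products of the outputs of $k$ boxes, for all $k$-subsets of the $n$ boxes at once. A table for $p^n$ may correlate different boxes in complicated ways. We show that it cannot gain from doing so on most $k$-subsets, so the violation is raised to the power $k$. The proof is in Appendix~\ref{app:blowup}.

A box is \emph{macroscopically local}~\cite{NW} if the indicators of its outcomes can be assigned vectors whose inner products reproduce every covariance that the box defines.

\begin{corollary}
If $\Adv(p)<\infty$, then $p$ is macroscopically local.
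\end{corollary}

\begin{proof}
By Theorem~\ref{thm:blowup}, $\kappa(p)\le1$. So $h\mapsto\hat h_x$ is a contraction from the centered tests in $L^2(\pi)$ to the mean-zero functions in $L^2(p_x)$. Let $K_x$ be its adjoint. Represent a mean-zero function $f$ of Alice's output on input $x$ by the vector $\big(K_xf,(\mathrm{id}-K_x^*K_x)^{1/2}f\big)$, placing the second components in mutually orthogonal spaces. Represent a centered test $h$ by $(h,0)$. Both maps are isometric, and the inner product of the two vectors is $\E_{p_x}[f\hat h_x]$. These vectors have the required covariances.
\end{proof}

\section{Example 2: Correlation boxes}\label{sec:corr}
A box with unbiased outputs $s,t\in\{\pm1\}$ is called a \emph{correlation box}. It has the form
$$p(s,t|x,y)=\tfrac14(1+st\,E_{xy}).$$
Let $E_x\in\mathbb R^m$ be the vector $(E_{xy})_y$. Tables are now vectors in $\{\pm1\}^m$. Let $\CUT_m$ be the convex hull of the matrices $\tau\tau^{\mathsf T}$, known as the cut polytope. Each $\Sigma\in\CUT_m$ is the covariance matrix of some $\pi\in\mathcal P$ that is invariant under $\tau\mapsto-\tau$. The centered tests are the linear functions $h=\langle\lambda,\tau\rangle$, for which $\hat h_x(s)=\langle\lambda,E_x\rangle s$. Therefore
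\begin{align}\label{eq:cut}
\kappa(p)=\min\big\{\kappa\ge0:\ \text{for some }\Sigma\in\CUT_m,\ E_xE_x^{\mathsf T}\preceq\kappa\Sigma\text{ for all }x\big\}.
\end{align}

\begin{theorem}\label{thm:corr}
Let $p$ be a correlation box.
\begin{enumerate}
\item[\rm(i)] If $\kappa(p)\le1$, then $\gamma(p)=\kappa(p)$ and $\Adv(p)=1$. Otherwise $\Adv(p)=\infty$.
\item[\rm(ii)] If Bob has two inputs, then $\kappa(p)\le1$ if and only if $p$ is quantum.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{thm:sim}, Lemma~\ref{lem:local} and Theorem~\ref{thm:blowup}, it remains to show that $\gamma(p)\le\kappa$ when $\kappa=\kappa(p)\le1$. Take an optimal $\Sigma$ in~\eqref{eq:cut} and a symmetric $\pi$ with this covariance. If $\nu$ has mean $u$, then
$$D(\nu\|p_x)=\varphi(u):=\sup_r\{ur-\ln\cosh r\}=\sum_{k\ge1}\frac{u^{2k}}{2k(2k-1)}.$$
Fix $\lambda$ and let $r^2=\lambda^{\mathsf T}\Sigma\lambda$ with $r\ge0$. The function $z\mapsto\cosh\sqrt z$ is convex, so
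$$\E_\pi\big[e^{\langle\lambda,\tau\rangle}\big]=\E_\pi\big[\cosh\langle\lambda,\tau\rangle\big]\ge\cosh r.$$
Also $|\langle\lambda,E_x\rangle|\le\sqrt\kappa\,r$. Thus~\eqref{eq:dual} gives
$$c_\pi(x,\nu)\le\sup_{r\ge0}\big\{\sqrt\kappa\,|u|\,r-\ln\cosh r\big\}=\varphi(\sqrt\kappa\,u)\le\kappa\,\varphi(u),$$
where the last step follows from the power series.

(ii) By Tsirelson's theorem~\cite{Tsirelson}, $p$ is quantum if and only if $E_{xy}=\langle\alpha_x,\beta_y\rangle$ for some unit vectors $\beta_y$ and some vectors $\alpha_x$ of norm at most $1$. Suppose that the $\beta_y$ have Gram matrix $\Sigma$. Then such an $\alpha_x$ exists if and only if $|\langle\lambda,E_x\rangle|\le\|\sum_y\lambda_y\beta_y\|$ for all $\lambda$, that is, $E_xE_x^{\mathsf T}\preceq\Sigma$. The Gram matrices of two unit vectors are exactly the elements of $\CUT_2$.
\end{proof}

\begin{example}[Noisy PR boxes]
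Here $E_0=\eta(1,1)$ and $E_1=\eta(1,-1)$. Writing $r$ for the off-diagonal entry of $\Sigma$, we find
$$\kappa(\PR_\eta)=\min_{|r|<1}\max\Big\{\frac{2\eta^2}{1+r},\frac{2\eta^2}{1-r}\Big\}=2\eta^2.$$
For $\eta\le1/\sqrt2$, truncating the message in Theorem~\ref{thm:sim} by Markov's inequality shows that the boxes change the bounded-error one-way complexity of every Boolean function, total or partial, by at most a constant factor. For $\eta>1/\sqrt2$, the protocol of~\cite{IC} saves a polynomial factor on a total function. So Tsirelson's bound is also the exact threshold for computing Boolean functions.
\end{example}

\begin{example}[Three measurements]
Let $x,y\in\{1,2,3\}$, with $E_{xx}=1$ and $E_{xy}=-1/2$ for $x\ne y$. This box is quantum, since $E$ is the Gram matrix of three unit vectors in a plane. We have $\|E_x\|^2=3/2$, and $\sum_x\langle E_x,\tau\rangle^2\le6$ for every $\tau\in\{\pm1\}^3$. Evaluating the inequality in~\eqref{eq:cut} on $E_x$ and summing over $x$ gives $27/4\le6\kappa$. Thus $\kappa\ge9/8$ and the advantage is infinite. Theorem~\ref{thm:quantum} therefore fails for three measurements.
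\end{example}

\section{Two-way protocols}\label{sec:twoway}
When Bob also speaks, the probability of a transcript may come from a rare set of tables. To control such sets we need a stronger bound than one on relative entropy. We say that $p$ has \emph{order} $\alpha>1$ if there is a distribution $\pi$ such that every tilt $(x,\nu)$ has a realization $\mu\ll\pi$ with
\begin{align}\label{eq:order}
\E_\pi\big[(\mu/\pi)^\alpha\big]\le\E_{p_x}\big[(\nu/p_x)^\alpha\big].
\end{align}
The next lemma is proved in Appendix~\ref{app:order}.

\begin{lemma}\label{lem:order}
The following statements hold.
\begin{enumerate}
\item[\rm(i)] Every box with $\gamma(p)<1$ has some order $\alpha>1$.
\item[\rm(ii)] Every correlation box with $\kappa(p)\le1$ has order $3/2$.
\item[\rm(iii)] For a wiring of boxes of order $\alpha$ and any $\nu\ll P$, there is $\mu$ satisfying~\eqref{eq:marg} and $\E_\pi[(\mu/\pi)^\alpha]\le\E_P[(\nu/P)^\alpha]$, where $\pi$ is the product of the references.
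\end{enumerate}
\end{lemma}

In a \emph{zero-communication protocol}, common randomness proposes a transcript, and each party accepts or rejects it using only its own input and randomness.

\begin{theorem}\label{thm:twoway}
Consider an interactive protocol that uses boxes of order $\alpha$ and produces the transcript $w\in\{0,1\}^C$ with probability $P(w|a,b)$. For $0<\delta<1$, let
$$L=C+\frac{C+\log(1/\delta)}{\alpha-1}.$$
There is a classical zero-communication protocol in which $w$ is proposed and accepted by both parties with probability $2^{-L}\tilde P(w|a,b)$, where for all inputs
$$\tilde P(w|a,b)\le P(w|a,b)\qquad\text{and}\qquad\sum_w\tilde P(w|a,b)\ge1-\delta.$$
\end{theorem}

\begin{proof}
Make the randomness of the protocol common, and fix it. For each $a$ and $w$, let Alice act as if Bob's messages were those in $w$. This defines a wiring. Let $z$ be the probability that her own messages agree with $w$. If $z>0$, apply Lemma~\ref{lem:order}(iii) to her outputs conditioned on this event, and put $F_{a,w}=z\mu/\pi$. If $z=0$, put $F_{a,w}=0$. Then $\E_\pi[F_{a,w}^\alpha]\le z\le1$.

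Similarly, let Bob act as if Alice's messages were those in $w$, reading his answers from the tables. Let $G_{b,w}(\tau^n)$ be the indicator that his own messages agree with $w$. By~\eqref{eq:marg},
$$P(w|a,b)=\E_\pi[F_{a,w}G_{b,w}].$$

Let $K=2^{L-C}$. The common randomness draws a uniform $w$ and tables $\tau^n\sim\pi$. Alice accepts with probability $\min\{F_{a,w},K\}/K$, and Bob accepts if $G_{b,w}=1$. Then $\tilde P(w|a,b)=\E_\pi[\min\{F_{a,w},K\}G_{b,w}]$, and
$$0\le P(w|a,b)-\tilde P(w|a,b)\le K^{1-\alpha}\E_\pi[F_{a,w}^\alpha]\le\delta2^{-C}.\qedhere$$
\end{proof}

Such zero-communication protocols are the feasible solutions of the relaxed partition bound of Kerenidis et al.~\cite{KLLRX}. That bound, and the rectangle bounds it dominates, thus apply up to a constant factor to protocols with these boxes. We give one consequence.

\begin{corollary}
With any number of copies of $\PR_\eta$, $\eta\le1/\sqrt2$, and any number of rounds, deciding with bounded error whether two subsets of an $N$-element set are disjoint takes $\Omega(N)$ bits.
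\end{corollary}

\begin{proof}
Razborov~\cite{Razborov} gives constants $c_0,c_1>0$, a distribution $\lambda_0$ on disjoint pairs and a distribution $\lambda_1$ on intersecting pairs such that, for large $N$, every rectangle $\mathcal R$ satisfies $\lambda_1(\mathcal R)\ge c_0\lambda_0(\mathcal R)-2^{-c_1N}$. By repetition we may assume that the error is a small constant $\delta$, and we append the answer to the transcript. Theorem~\ref{thm:twoway} applies with $L=3C+2\log(1/\delta)$.

Once all its randomness is fixed, the zero-communication protocol accepts the answer ``disjoint'' on a possibly empty rectangle. Averaging Razborov's inequality gives
$$2^{-L}\delta\ge c_02^{-L}(1-2\delta)-2^{-c_1N}.$$
For small enough $\delta$, this implies $L\ge c_1N-O(1)$.
\end{proof}

With entanglement, $O(\sqrt N)$ bits suffice, by~\cite{AA} and teleportation. So no wiring of boxes that attain the maximal quantum violation of the CHSH inequality can reproduce this quantum speedup.

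\section{Conclusion and Future Work}
We characterized the boxes that give no asymptotic saving in one-way communication by the single-letter condition $\gamma\le1$. For correlation boxes with two inputs at the receiver, this condition describes exactly the quantum set, and every box outside that set saves an unbounded factor.

Several questions remain. We do not know whether some box with biased or non-binary outputs has $1<\Adv(p)<\infty$. The tasks in Theorem~\ref{thm:converse} are sampling tasks, and it would be good to replace them by Boolean functions in general, as is possible for $\PR_\eta$. For two-way protocols we have transferred a family of lower bounds, but we have not given a classical simulation. Finally, our results do not locate the threshold at which communication complexity collapses altogether, which lies between $1/\sqrt2$ and $\sqrt{2/3}$.

\appendix
\begin{center}\LARGE Appendix\end{center}

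\section{Proof of Theorem~\ref{thm:blowup}}\label{app:blowup}
\subsection*{A certificate for one box}
Since $\kappa(p)>1$, no $\pi\in\mathcal P$ satisfies $\E_{p_x}[\hat h_x^2]\le\E_\pi[h^2]$ for all $x$ and all centered $h$. These inequalities are linear in $\pi$. By the separation theorem and a rescaling, there is a finitely supported random pair $(x,h)$, with $h$ centered, such that
\begin{align}\label{eq:cert}
c:=\E_{x,h}\E_{p_x}[\hat h_x^2]>1,\qquad\Phi(\pi):=\E_h\E_\pi[h^2]\le1\quad\text{for all }\pi\in\mathcal P.
\end{align}
We multiply $h$ by an independent uniform sign, which preserves~\eqref{eq:cert}. Regard the random variable $e(y,t)=m\,h_y(t)$ as a vector in the $L^2$ space of this random pair. Choose $L\ge1$ with $\|e(y,t)\|\le L$ for all $y,t$.

\subsection*{A test for $n$ boxes}
A table for $p^n$ is a map $\theta:\mathcal Y^n\to\mathcal T^n$, with coordinates $\theta_j$. Let $\pi_n$ attain $\kappa(p^n)$. Fix $k\ge1$, and draw $n$ independent copies $(x_j,h^j)$ of $(x,h)$. With $\bY$ uniform on $\mathcal Y^n$, define the test
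$$H(\theta)=\binom nk^{-1/2}\sum_{|\mathcal J|=k}\E_{\bY}\prod_{j\in\mathcal J}m\,h^j_{Y_j}\big(\theta_j(\bY)\big).$$
Bob's outputs are independent given Alice's outputs and all the inputs. Hence
$$\hat H_{x^n}(s^n)=\binom nk^{-1/2}\sum_{|\mathcal J|=k}\prod_{j\in\mathcal J}\hat h^j_{x_j}(s_j).$$
The terms of this sum have mean zero and are orthogonal, so the expected variance of $\hat H_{x^n}$ is $c^k$. Since $\pi_n$ does not depend on the pairs $(x_j,h^j)$, Definition~\ref{def:kappa} gives $c^k\le\kappa(p^n)\,\E[H(\theta)^2]$. Here the expectation is over these pairs and over $\theta\sim\pi_n$.

Expand $H^2$ using an independent copy $\bY'$ of $\bY$. Terms with two different subsets vanish on average because of the random signs. What remains is the average over $k$-subsets $\mathcal J$ of
$$\E\prod_{j\in\mathcal J}\big\langle e(Y_j,\theta_j(\bY)),e(Y'_j,\theta_j(\bY'))\big\rangle.$$
Sampling the $k$ indices with replacement changes this by $O(k^2L^{2k}/n)$. Define
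$$v=\frac1{\sqrt n}\big(e(Y_j,\theta_j(\bY))\big)_{j=1}^n,$$
so that $\|v\|\le L$, and define $v'$ in the same way from $\theta$ and $\bY'$. We have shown that
\begin{align}\label{eq:overlap}
c^k\le\kappa(p^n)\big(\E\langle v,v'\rangle^k+o(1)\big).
\end{align}

\subsection*{Bounding the overlap}
We claim that $\limsup_n\E\langle v,v'\rangle^k\le1$. Fix $\delta>0$, and for the moment fix $\theta$. The matrix $\E_{\bY}[vv^{\mathsf T}]$ has trace at most $L^2$. Let $\Pi$ project onto its eigenvectors with eigenvalue greater than $\delta^2$. Then $\Pi$ has rank at most $L^2/\delta^2$. Let $Z$ be a point within distance $\delta$ of $\Pi v$, chosen from a net whose size is at most a constant $K=K(\delta,L)$. Put $\bar v=\E[v|\theta,Z]$.

We have $\|\Pi(v-\bar v)\|\le2\delta$. If $u$ is a fixed vector in the kernel of $\Pi$, then $\E\langle v-\bar v,u\rangle^2\le\E\langle v,u\rangle^2\le\delta^2\|u\|^2$. Thus $\E|\langle v-\bar v,u\rangle|\le3\delta\|u\|$ for every fixed $u$. Define $\bar v'$ from $\bY'$ in the same way. Independence of $\bY$ and $\bY'$ gives
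\begin{align}\label{eq:coarse}
\E\big|\langle v,v'\rangle-\langle\bar v,\bar v'\rangle\big|\le\E|\langle v-\bar v,v'\rangle|+\E|\langle\bar v,v'-\bar v'\rangle|\le6\delta L.
\end{align}

It remains to bound $\|\bar v\|$. Let $\Delta_j$ be the $\ell_1$ distance between the distribution of $Y_j$ given $(\theta,Z)$ and the uniform distribution, and let $\Delta=(\frac1n\sum_j\Delta_j^2)^{1/2}$. By Pinsker's inequality and independence of the $Y_j$,
$$\E[\Delta^2]\le\frac2n\sum_jI(Y_j;Z|\theta)\le\frac{2\ln K}n.$$
Given $(\theta,Z)$, define a distribution $\omega_j$ on tables for one box as follows. Its entries are independent, and the entry at $y$ is distributed as $\theta_j(\bY)$ given $\theta$, $Z$ and $Y_j=y$. The choice is arbitrary if this event has probability zero. The $j$-th block of $\sqrt n\,\bar v$ is
$$\sum_y\Pr(Y_j=y\,|\,\theta,Z)\,\E_{\tau\sim\omega_j}\big[e(y,\tau(y))\big].$$
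This is within $L\Delta_j$ of the vector $\E_{\tau\sim\omega_j}[h(\tau)]$, whose squared norm is at most $\Phi(\omega_j)$ by Jensen's inequality. Since $\Phi$ is linear, we obtain
\begin{align}\label{eq:vbar}
\|\bar v\|\le\sqrt{\Phi(\bar\omega)}+L\Delta,\qquad\text{where }\bar\omega=\frac1n\sum_j\omega_j.
\end{align}

Now let $\theta\sim\pi_n$ be random again. The pairs $(Y_j,\theta_j(\bY))$ are then i.i.d.\ with distribution $p(t|y)/m$, because $\pi_n$ has Bob's marginals. So the empirical frequency of $(y,t)$ converges in $L^1$ to $p(t|y)/m$, and so does its conditional expectation given $(\theta,Z)$. That conditional expectation differs from $\bar\omega(\tau(y)=t)/m$ by at most $\Delta$. Hence the marginals of $\bar\omega$ converge in probability to those that define $\mathcal P$.

By compactness and~\eqref{eq:cert}, $\max\{\Phi(\bar\omega),1\}\to1$ in probability. By~\eqref{eq:vbar}, the same holds for $\max\{\|\bar v\|,1\}$. All these vectors have norm at most $L$, so~\eqref{eq:coarse} yields
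$$\limsup_n\E\langle v,v'\rangle^k\le1+6kL^{2k-1}\delta.$$
Letting $\delta\to0$ proves the claim. By~\eqref{eq:overlap} and Lemma~\ref{lem:local}, $\liminf_n\gamma(p^n)\ge c^k$ for every $k$. Theorem~\ref{thm:converse} now gives $\Adv(p)=\infty$.\qed

\section{Proof of Lemma~\ref{lem:order}}\label{app:order}
(i) Take $\pi$ from Definition~\ref{def:gamma}, and let $1/M$ be its smallest positive probability. Comparing second derivatives shows that, for $0\le z\le M$,
$$z^\alpha-1-\alpha(z-1)\le(\alpha-1)\,\alpha M^{\alpha-1}(z\ln z-z+1).$$
Choose $\alpha>1$ with $\alpha M^{\alpha-1}\gamma(p)\le1$. An optimal realization $\mu$ of $(x,\nu)$ then satisfies
$$\E_\pi[(\mu/\pi)^\alpha]\le1+(\alpha-1)D(\nu\|p_x)\le e^{(\alpha-1)D(\nu\|p_x)}\le\E_{p_x}[(\nu/p_x)^\alpha],$$
where the last step is Jensen's inequality.

(ii) Take $\Sigma$ and the symmetric $\pi$ from the proof of Theorem~\ref{thm:corr}, and let $\nu$ have mean $u$. Write $z_+=\max\{z,0\}$. The convex conjugate of $\frac23z^{3/2}$ on $z\ge0$ is $\frac13z_+^3$. So Lagrange duality gives
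\begin{align}\label{eq:dual32}
\min_\mu\tfrac23\E_\pi\big[(\mu/\pi)^{3/2}\big]=\sup_{c,\lambda}\Big\{c+u\langle\lambda,E_x\rangle-\tfrac13\E_\pi\big[(c+\langle\lambda,\tau\rangle)_+^3\big]\Big\},
\end{align}
where the minimum is over realizations $\mu\ll\pi$ of $(x,\nu)$. Fix $c$, and let
$$\psi(z)=\tfrac12\big[(c+\sqrt z)_+^3+(c-\sqrt z)_+^3\big].$$
Then $\psi'(r^2)=\frac32\int_{-1}^1(c+r\xi)_+\,d\xi$, which is non-negative and non-decreasing in $r\ge0$. So $\psi$ is non-decreasing and convex; this property of the cubic goes back to Eaton~\cite{Eaton}. By the symmetry of $\pi$,
$$\E_\pi\big[(c+\langle\lambda,\tau\rangle)_+^3\big]=\E_\pi\big[\psi(\langle\lambda,\tau\rangle^2)\big]\ge\psi(\lambda^{\mathsf T}\Sigma\lambda)\ge\psi(\langle\lambda,E_x\rangle^2)=\E_{p_x}[g_+^3],$$
where $g(s)=c+\langle\lambda,E_x\rangle s$. The expression in braces in~\eqref{eq:dual32} is therefore at most $\E_{p_x}[(\nu/p_x)g-\frac13g_+^3]$. By Young's inequality, this is at most $\frac23\E_{p_x}[(\nu/p_x)^{3/2}]$.

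(iii) Repeat the construction of Lemma~\ref{lem:key}, using realizations that satisfy~\eqref{eq:order}. The proof of~\eqref{eq:marg} is unchanged. Applying~\eqref{eq:order} for each fixed $\tau'$, and then the induction hypothesis for each fixed $s_1$, gives
$$\E_\pi\big[(\mu/\pi)^\alpha\big]\le\E_{P_1\times\pi'}\Big[\Big(\frac{Q(s_1,\tau')}{P_1(s_1)\pi'(\tau')}\Big)^\alpha\Big]\le\E_P\big[(\nu/P)^\alpha\big].$$
This completes the proof.\qed

\end{document}
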